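\documentclass[reprint,aps,twocolumn,showkeys]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[breaklinks,colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Differentiable synchronizations on compact manifolds:\\ A proof by secant slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Grigoryeva, Hart, and Ortega on the existence and differentiability of generalized synchronizations for contracting state-space systems driven by an invertible dynamical system on a compact manifold. The increments of the synchronization obey an exact linear recursion. Solving it expresses the secant slopes as a uniformly convergent series of continuous functions, and continuous differentiability follows from the definition of the derivative. The argument uses no space of differentiable maps, no smooth approximations, and no fiber contraction theorem. It requires one derivative of the state map instead of two.
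\end{abstract}

\keywords{generalized synchronization, invariant graph, echo state property, reservoir computing, Hadamard's lemma, Carath\'eodory derivative.}

\maketitle

\section{Introduction}

A system that is fed with the observations of a chaotic dynamics often forgets its initial condition, and its state becomes a function of the current state of the driver. That function is called a {\it generalized synchronization} (GS) \cite{rulkov,kocarev}. Its regularity governs whether dimensions and Lyapunov exponents of the driver can be recovered from the response \cite{pyragas,hunt}, and it matters for the same reason when attractors are learned by reservoir computers \cite{hhd,gho2}.

Grigoryeva, Hart, and Ortega proved in \cite[Theorem III.1]{gho} that a locally contracting state map driven by an invertible dynamical system on a compact space has a continuous GS. They also proved that, on a manifold, the GS is {\it continuously differentiable} as soon as the state map contracts faster than the inverse dynamics expands. Their proof applies the contraction principle twice, the second time on an invariant set of $C^1$ maps with bounded derivative and in a norm tuned to the second derivatives of the state map. A statement of this kind for echo state networks had appeared in \cite{hhd}.

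The same criterion is classical in the theory of invariant graphs, where it is known for state maps of class $C^1$ \cite{hp,hps,campbell,stark97,stark99} (see \cite{fernandez} for an overview). That theory offers two standard routes to differentiability. One shows that the derivatives of a sequence of smooth approximations converge, using the {\it fiber contraction theorem} of Hirsch and Pugh \cite{hp}. This is the simplest earlier proof that we know, and the method remains in current use \cite{thiam}. The other obtains a Lipschitz bound, constructs a candidate for the derivative, and then shows by a further estimate that the candidate is tangent to the graph \cite{fenichel,hps}.

In this paper we study the {\it increments} of the continuous GS instead. They satisfy {\it a linear recursion with continuous coefficients and no error term}. The solution of that recursion is a geometrically convergent series, and one application of the Weierstrass M-test finishes the proof. There are no approximations whose derivatives must be controlled and no tangency to be estimated.

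The two devices that we use are old. Writing an increment as an averaged Jacobian times the increment of the argument is Hadamard's lemma, which is a standard way to prove that solutions of differential equations depend differentiably on their initial conditions \cite[Chapter V]{hartman}. Recognizing differentiability by the continuity of a slope is due to Carath\'eodory \cite{kuhn,acosta}. In the synchronization literature, the closest arguments are the termwise differentiation of the explicit series for {\it linear} state maps in \cite[Proposition 2.3]{gho2}, and the estimates of increments along backward orbits that give Lipschitz and H\"older bounds \cite{hunt,afraimovich}. Our contribution is to keep those estimates as identities, so that the M-test settles the nonlinear case as it does the linear one. We are not aware of an earlier proof of the theorem along these lines, and we claim no novelty for its statement.

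\section{Definitions and preliminary discussion}

\noindent {\bf The dynamical system.}
Let $M$ be a compact topological space, $\phi\in{\rm Hom}(M)$ a homeomorphism, and $\omega\in C^0(M,\R^d)$ an observation map. In the differentiable case, $M$ is a compact manifold with a Riemannian metric, $\phi\in{\rm Diff}^1(M)$, and $\omega\in C^1(M,\R^d)$. Vectors carry the Euclidean or the Riemannian norm, and linear maps the induced operator norm. The subscript $\infty$ indicates a supremum over the domain. For instance, the tangent map of $\phi^{-1}$ has norm $\|T\phi^{-1}\|_\infty=\sup_{m\in M}\|T_m\phi^{-1}\|$.

\medskip

\noindent {\bf State maps.}
Let $V\subset\R^N$ be nonempty and closed. A continuous map $F:V\times\omega(M)\longrightarrow V$ is {\it state-contracting} if there is a constant $0\leq c<1$ such that
\begin{equation}
\label{contraction}
\|F(\bx,\bz)-F(\by,\bz)\|\leq c\|\bx-\by\|
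\end{equation}
for all $\bx,\by\in V$ and $\bz\in\omega(M)$. Typically $F$ is the restriction of a map on $\R^N\times\R^d$ that need not contract outside $V$. When $F$ is defined and $C^1$ on an open neighborhood of $V\times\omega(M)$, we write $D_xF$ and $D_zF$ for its partial derivatives and set
\begin{equation*}
L_{F_x}:=\sup_{(\bx,\bz)\in V\times\omega(M)}\|D_xF(\bx,\bz)\|.
\end{equation*}
If $V$ is convex and $L_{F_x}<1$, the mean value inequality gives \eqref{contraction} with $c=L_{F_x}$.

\medskip

\noindent {\bf The echo state property and generalized synchronizations.}
Each $m\in M$ determines the recursion
\begin{equation}
\label{drive}
\bx_t=F\left(\bx_{t-1},\omega(\phi^t(m))\right),\quad t\in\Z.
\end{equation}
The system has the $(\phi,\omega)$-{\it echo state property} (ESP) if, for every $m$, this recursion has exactly one bounded solution with values in $V$. The entry $\bx_0$ of that solution is then denoted by $f_{(\phi,\omega,F)}(m)$. A map $f:M\longrightarrow V$ is a GS if these solutions are given by $\bx_t=f(\phi^t(m))$. We shall find it by solving the equation
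\begin{equation}
\label{invariance}
f(m)=F\left(f(\phi^{-1}(m)),\omega(m)\right),\quad m\in M.
\end{equation}

\begin{remark}
\label{bounded}
\normalfont
Boundedness is left implicit in \cite[Theorem III.1]{gho}. The detailed versions of that result \cite[Proposition D.1 and Theorem E.3]{gho} impose it by working in a compact invariant set $W\subset V$. It is automatic when $V$ is bounded, and for continuous maps on $M$, but uniqueness is false without it. Indeed, if $V=\R$ and $F(x,\bz)=x/2$, then both $x_t=0$ and $x_t=2^{-t}$ solve \eqref{drive}. If, moreover, $m_0$ is not periodic, the map that equals $2^{-t}$ at $\phi^t(m_0)$ and vanishes off that orbit is a nonzero solution of \eqref{invariance}.
\end{remark}

\noindent {\bf Slopes.}
Differentiability will be detected with the following form of Carath\'eodory's criterion.

\begin{lemma}
\label{slope lemma}
Let $U\subset\R^q$ be open and let $g:U\longrightarrow\R^N$. Suppose that there is a continuous matrix-valued map $\Lambda$ on $U\times U$ such that
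\begin{equation*}
g(u)-g(v)=\Lambda(u,v)(u-v),\quad u,v\in U.
\end{equation*}
Then $g$ is of class $C^1$ and $Dg(v)=\Lambda(v,v)$.
\end{lemma}

We call such a map $\Lambda$ a {\it continuous slope} for $g$.

\section{The main result}

The following statement contains \cite[Theorem III.1]{gho}, with uniqueness understood as in Remark \ref{bounded}, as well as its two detailed versions. Its parts are proved in Appendices \ref{app continuous} and \ref{app differentiable}.

\begin{theorem}
\label{main}
Let $M$ be a compact topological space, $\phi\in{\rm Hom}(M)$, and $\omega\in C^0(M,\R^d)$. Let $V\subset\R^N$ be nonempty and closed, and let $F:V\times\omega(M)\longrightarrow V$ be continuous and state-contracting.
\begin{description}
\item[(i)] The system has the $(\phi,\omega)$-ESP, and $f_{(\phi,\omega,F)}$ is a continuous GS. It is the only bounded map $M\longrightarrow V$, continuous or not, that satisfies \eqref{invariance}. Its values lie in a compact set $W\subset V$ such that $F(W\times\omega(M))\subset W$, and $W$ is convex if $V$ is.
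\item[(ii)] Suppose, in addition, that $M$ is a compact manifold, $\phi\in{\rm Diff}^1(M)$, $\omega$ is of class $C^1$, $V$ is convex, and $F$ is of class $C^1$ on an open neighborhood of $V\times\omega(M)$. If
\begin{equation}
\label{rate}
L_{F_x}<\min\left\{1,1/\|T\phi^{-1}\|_\infty\right\},
\end{equation}
then $f_{(\phi,\omega,F)}$ is continuously differentiable.
\end{description}
\end{theorem}

Part {\bf (i)} is the usual contraction argument, as in \cite{hps,stark97,gho}: the GS is the fixed point $f$ of the operator
\begin{equation}
\label{Psi}
\Psi(g):=F(g\circ\phi^{-1},\omega)
\end{equation}
on continuous maps. The simplification lies in part {\bf (ii)}. Take two points with coordinates $u$ and $v$ in a chart, and let $\Delta_k$ be the difference between the values of $f$ at their $k$th preimages under $\phi$. Equation \eqref{invariance} and the fundamental theorem of calculus give
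\begin{equation*}
\Delta_k=A_k\Delta_{k+1}+B_k\,(u-v),
\end{equation*}
where $\|A_k\|\leq L_{F_x}$ and $\|B_k\|$ is at most a constant times $\|T\phi^{-1}\|_\infty^k$. The matrices $A_k$ and $B_k$ involve $f$, but {\it only through its values}, so they are continuous in $(u,v)$ by part {\bf (i)}. Hence $\sum_kA_0\cdots A_{k-1}B_k$ is a continuous slope for $f$.

For comparison, the proof by fiber contraction needs the following steps after part {\bf (i)}:
\begin{enumerate}
\item Introduce the Banach space of continuous fields $H$ of linear maps $T_mM\longrightarrow\R^N$, and the operators $\Gamma_g$ on it obtained by formally differentiating \eqref{Psi}.
\item Show that the $\Gamma_g$ contract, uniformly in $g$.
\item Show that $\Gamma_g(H)$ is continuous in $g$.
\item Prove that the iterates of $(g,H)\mapsto(\Psi(g),\Gamma_g(H))$ converge, even though this map need not be a contraction. This is the fiber contraction theorem.
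\item Start the iteration at a pair $(g,Dg)$ and apply the theorem on the differentiation of uniform limits.
\end{enumerate}
In our proof, step 2 becomes the bound on the terms of a series, and step 3 the continuity of two integrals over $[0,1]$. Steps 1, 4, and 5 are not needed, because the coefficients are evaluated on $f$ itself and not on a sequence that is still converging to it. The iterative proofs do yield the $C^1$ convergence of that sequence, which is not part of the theorem.

The brief argument for echo state networks in the arXiv version of \cite[Theorem 2.2.2]{hhd} does not provide another shortcut. It treats composition with the activation function as nonexpansive in the $C^1$ norm, and this fails for $\tanh$. The functions $\sin n\theta$ and $1+\sin n\theta$ on the circle are at $C^1$ distance one, while the derivatives of their images differ by $n\tanh^2(1)$ at $\theta=0$. The invariant set and the weighted norm in \cite{gho} serve to control this effect, which never arises here since no two derivatives are compared.

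The proof also computes the derivative. Write $p_k:=\left(f(\phi^{-k-1}(m)),\omega(\phi^{-k}(m))\right)$. Evaluating the slope on the diagonal gives
\begin{multline}
\label{derivative}
Df(m)=\sum_{k=0}^\infty D_xF(p_0)\cdots D_xF(p_{k-1})\\
\times D_zF(p_k)\,D(\omega\circ\phi^{-k})(m),
\end{multline}
where an empty product is the identity. For linear $F$ this is the series in \cite[Proposition 2.3]{gho2}.

\section{An illustration}

We apply the theorem to a network with one neuron, in a variant of the classical examples of \cite{kaplan}. Let $M=\R^2/\Z^2$ be the flat torus and let
\begin{align*}
\phi(m_1,m_2)&=(2m_1+m_2,\,m_1+m_2),\\
\omega(m_1,m_2)&=\sin(2\pi m_1),\\
F(x,z)&=\tanh(ax+z),
\end{align*}
with $0<a<1$ and $V=[-1,1]$. Then $L_{F_x}=a$ and $\|T\phi^{-1}\|_\infty=\lambda:=(3+\sqrt5)/2$. The GS $f$ is therefore always continuous, and it is $C^1$ when $a\lambda<1$.

The origin is fixed by $\phi$, so $f(0)=\tanh(af(0))$ and hence $f(0)=0$. The vector $\mathbf{e}=(1,-(1+\sqrt5)/2)$ satisfies $T_0\phi^{-1}\,\mathbf{e}=\lambda\mathbf{e}$. For $a\lambda<1$, formula \eqref{derivative} gives
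\begin{equation*}
Df(0)\,\mathbf{e}=2\pi\sum_{k=0}^\infty(a\lambda)^k=\frac{2\pi}{1-a\lambda}.
\end{equation*}
For $a\lambda=1$ the GS is not differentiable at the origin, since the chain rule applied to \eqref{invariance} would give $Df(0)\,\mathbf{e}=Df(0)\,\mathbf{e}+2\pi$. Thus equality cannot be allowed in \eqref{rate}.

\appendix

\section{Proof of Lemma II.2}

Fix $v\in U$. By the continuity of $\Lambda$, as $u\to v$,
\begin{multline*}
g(u)-g(v)-\Lambda(v,v)(u-v)\\
=\left(\Lambda(u,v)-\Lambda(v,v)\right)(u-v)=o(\|u-v\|).
\end{multline*}
Hence $Dg(v)$ exists and equals $\Lambda(v,v)$, which is continuous in $v$. \quad $\blacksquare$

\section{The continuous synchronization}
\label{app continuous}

\noindent{\bf Proof of Theorem \ref{main} (i).}
Fix $\bw\in V$, let $r:=\max_{m\in M}\|F(\bw,\omega(m))-\bw\|$, and define
\begin{equation*}
W:=\left\{\bx\in V\mid\|\bx-\bw\|\leq r/(1-c)\right\}.
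\end{equation*}
This set is nonempty and compact, and it is convex if $V$ is. It satisfies $F(W\times\omega(M))\subset W$ because $\|F(\bx,\bz)-\bw\|\leq c\|\bx-\bw\|+r$.

The operator \eqref{Psi} therefore maps the complete metric space $C^0(M,W)$ into itself, and \eqref{contraction} gives $\|\Psi(g)-\Psi(h)\|_\infty\leq c\|g-h\|_\infty$. By Banach's fixed point theorem, some $f\in C^0(M,W)$ satisfies \eqref{invariance}.

For each $m$, the sequence $\bx_t=f(\phi^t(m))$ is then a bounded solution of \eqref{drive}. If $(\by_t)$ is any bounded solution in $V$, the finite number $\delta:=\sup_t\|\bx_t-\by_t\|$ satisfies $\delta\leq c\,\delta$ by \eqref{contraction}, and so $\delta=0$. This proves the ESP and shows that $f_{(\phi,\omega,F)}=f$ is a continuous GS. Finally, if a bounded map $g:M\longrightarrow V$ satisfies \eqref{invariance}, we may take $\by_t=g(\phi^t(m))$ and conclude that $g(m)=f(m)$. \quad $\blacksquare$

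\section{Differentiability of the synchronization}
\label{app differentiable}

\noindent{\bf Proof of Theorem \ref{main} (ii).}
Write $f:=f_{(\phi,\omega,F)}$, $L:=L_{F_x}$, and $\lambda:=\|T\phi^{-1}\|_\infty$, so that $L<1$ and $L\lambda<1$. Let $\chi:U\longrightarrow M$ be a local parametrization around an arbitrary point, with $U\subset\R^q$ an open ball small enough that $\|T\chi\|_\infty<\infty$. For $k\geq0$ set
\begin{equation*}
f_k:=f\circ\phi^{-k}\circ\chi,\qquad\omega_k:=\omega\circ\phi^{-k}\circ\chi.
\end{equation*}
The maps $f_k$ are continuous by part {\bf (i)}, the maps $\omega_k$ are $C^1$, and \eqref{invariance} reads $f_k=F(f_{k+1},\omega_k)$. By Lemma \ref{slope lemma}, it suffices to find a continuous slope for $f_0$.

Given $u,v\in U$, put $\Delta_k:=f_k(u)-f_k(v)$ and $u_s:=v+s(u-v)$, and define
\begin{align*}
A_k&:=\int_0^1D_xF\left(f_{k+1}(v)+s\Delta_{k+1},\,\omega_k(u)\right)ds,\\
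B_k&:=\int_0^1D_zF\left(f_{k+1}(v),\,\omega_k(u_s)\right)D\omega_k(u_s)\,ds.
\end{align*}
Since $U$ and $V$ are convex, the derivatives of $F$ are evaluated only on $V\times\omega(M)$. The integrands are continuous in $(s,u,v)$, so $A_k$ and $B_k$ are continuous functions of $(u,v)$. The definition of $L$ and the chain rule give
\begin{equation}
\label{bounds}
\|A_k\|\leq L,\qquad\|B_k\|\leq K\lambda^k,
\end{equation}
where $K:=\|D\omega\|_\infty\|T\chi\|_\infty\max_{f(M)\times\omega(M)}\|D_zF\|$ is finite by compactness.

By the fundamental theorem of calculus,
\begin{align*}
f_k(u)-F\left(f_{k+1}(v),\omega_k(u)\right)&=A_k\Delta_{k+1},\\
F\left(f_{k+1}(v),\omega_k(u)\right)-f_k(v)&=B_k\,(u-v).
\end{align*}
Adding these identities gives $\Delta_k=A_k\Delta_{k+1}+B_k\,(u-v)$, and hence, for every $n\geq1$,
\begin{equation*}
\Delta_0=\sum_{k=0}^{n-1}A_0\cdots A_{k-1}B_k\,(u-v)+A_0\cdots A_{n-1}\Delta_n.
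\end{equation*}
The last term has norm at most $2L^n\|f\|_\infty$, which tends to zero. By \eqref{bounds}, the $k$th term of the series
\begin{equation*}
\Lambda(u,v):=\sum_{k=0}^\infty A_0\cdots A_{k-1}B_k
\end{equation*}
has norm at most $K(L\lambda)^k$. The series therefore converges uniformly on $U\times U$, and $\Lambda$ is continuous. Letting $n\to\infty$ we obtain $f_0(u)-f_0(v)=\Lambda(u,v)(u-v)$, so $\Lambda$ is a continuous slope for $f_0$. \quad $\blacksquare$

\begin{remark}
\normalfont
The inequality $L\lambda<1$ was used only to sum the bounds on $L^k\|B_k\|$. The same proof thus applies when \eqref{rate} is replaced by the weaker conditions
\begin{equation*}
L_{F_x}<1,\qquad\sum_{k=0}^\infty L_{F_x}^k\,\|D(\omega\circ\phi^{-k})\|_\infty<\infty,
\end{equation*}
which do not depend on the Riemannian metric.
\end{remark}

\end{document}
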